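\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{\it Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\tDelta}{\widetilde{\Delta}}
\newcommand{\hvol}{\widehat{\mathrm{vol}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
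\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Div}{div}

\numberwithin{equation}{section}

\title[Boundedness in general type MMP by counting sections]{Boundedness in general type MMP\\ by counting sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Han, Qi and Zhuang proved that Cartier indices, minimal log discrepancies, and the fibers of contractions and flips stay bounded along the MMP of a klt pair that is of general type or has a big boundary. We give a short proof which uses no local K-stability. Its main step is a count of functions on the Cox ring of a single extremal contraction, which bounds the numerical class of the contracted ray. A shortened form of an induction of Hashizume then shows that only finitely many models occur.
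\end{abstract}

\maketitle

\tableofcontents

\emph{The ground field is $\bC$.}

\section{Introduction}

A run of the Minimal Model Program (MMP) involves a choice of extremal ray at every step, and a single step can make the singularities more complicated. One would like to control all the resulting varieties in terms of the initial one. Han, Qi and Zhuang \cite{HQZ25} achieved this for klt pairs $(X,\Delta)$ with $K_X+\Delta$ or $\Delta$ big, by means of the K-stability theory of singularities. In this article we derive their theorems from the basic theorems of the MMP and the semicontinuity of log canonical thresholds.

\subsection{Boundedness}

The following two statements are \cite[Theorems 1.1 and 1.2]{HQZ25}. Boundaries may have real coefficients.

\begin{thm}[see Theorem \ref{thm:relative}]\label{main:index}
Fix a projective $\bQ$-factorial klt pair $(X,\Delta)$, and suppose that one of $K_X+\Delta$ and $\Delta$ is big. One can find an integer $r>0$ and a finite set $S$ of positive real numbers such that every pair $(Y,\Delta_Y)$ reached by steps of a $(K_X+\Delta)$-MMP has the following properties.
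\begin{enumerate}
\item For each Weil divisor $L$ on $Y$, the divisor $rL$ is Cartier.
\item The minimal log discrepancies of $(Y,\Delta_Y)$, at closed and non-closed points alike, lie in $S$.
\end{enumerate}
\end{thm}

\begin{thm}[see Theorem \ref{thm:relative}]\label{main:fiber}
For $(X,\Delta)$ as above, there is one projective morphism $\cW\to\cB$ of finite type schemes whose fibers include all fibers of all extremal contractions $Y\to Z$ and all flips $Y^+\to Z$ that occur in a $(K_X+\Delta)$-MMP.
\end{thm}

Theorem \ref{thm:relative} also contains the relative versions \cite[Theorems 3.1 and 4.1]{HQZ25} and the lower bound for local volumes \cite[Theorem 1.3]{HQZ25}.

In \cite{HQZ25} the bound for local volumes comes first. Theorem \ref{main:index} is deduced from it using the finite degree formula \cite{XZ21}, the boundedness of Fano cone singularities \cite{XZ24}, and uniform rational polytopes \cite{HLS24}. Theorem \ref{main:fiber} requires in addition stable degenerations \cite{XZ25} and a study of Fano type fibrations in families. An upper bound for minimal log discrepancies is also the subject of the recent preprint \cite{Lan26}; such a bound replaces \cite{XZ24} in the proof of Theorem \ref{main:index}, but not the other two inputs.

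Hashizume \cite{Has26} has since proved that only finitely many models $Y$ occur, and hence that these MMPs terminate. Hu and Huang \cite[Section 5]{HH26} extended this to the relative setting. Finiteness of models gives the shortest earlier route to Theorem \ref{main:fiber} that we know. However, these proofs start from the index bound in Theorem \ref{main:index}(1), so they too depend on local volumes and \cite{XZ21}. Hashizume combines the index bound with lengths of extremal rays and uniform rational polytopes to show that the contracted rays have finitely many numerical classes. He then concludes by an induction on dimension, using the finiteness of minimal models \cite[Theorem E]{BCHM10}.

\subsection{Extremal rays}

Our contribution is to bound the classes of the rays directly. The index bound then becomes a consequence of the argument instead of an input.

\begin{thm}[see Theorem \ref{thm:rays}]\label{main:rays}
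Fix a $\bQ$-factorial projective variety $X\subseteq\bP^N$ with hyperplane section $H$, and a rational number $\varepsilon>0$. Consider all pairs $(Y,B)$, with $Y$ a small $\bQ$-factorial modification of $X$, such that $(Y,B+\frac{\varepsilon}{m}Q)$ is klt whenever $Q$ is the strict transform of a hypersurface section of $X$ of any degree $m$. Taken together, their $(K_Y+B+\varepsilon H)$-negative extremal rays define only finitely many rays in the dual of $N^1(X)$.
\end{thm}

Here is the idea. Let $n=\dim X$, let $Y\to Z$ be the contraction of such a ray, and suppose that a fixed divisor $F$ is numerically equivalent over $Z$ to $gL$, with $g\in\bZ$ and $L$ a relatively ample Weil divisor. Locally on $Z$, the ring $\bigoplus_{k\in\bZ}H^0(Y,kL)$ defines a klt variety of dimension $n+1$ with a $\bG_m$-action and a fixed point. Forms of degree $m$ can be placed in $|g|m$ different graded pieces of this ring, with log canonical thresholds at least of order $1/m$. A graded space of such functions has dimension $O(m^{n+1})$, and this bounds $|g|$.

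The count draws on several earlier ideas. Specializing from a smooth point is how local volumes are bounded from above in \cite{LX19}. Adding up shifted linear series on a relative cone and degenerating to eigenvectors is taken from \cite[Section 4.3]{HQZ25}, where it serves to bound a local volume from below. The link between divisibility by Weil divisors and volumes of cones appears in \cite{Zhu23}, and klt singularities of Cox rings in \cite{GOST15}. The observation that a big boundary keeps a whole graded linear series uniformly mild along the MMP is from \cite{HQZ25}.

The passage from Theorem \ref{main:rays} to finiteness of models follows Hashizume's plan: reach an end model in a bounded number of steps, reverse the steps, and apply induction to the bases. We shorten it in two ways. Induction on the Picard number treats divisorial contractions and Mori fiber spaces together, so only flips have to be reversed. An irrational perturbation of the boundary leaves at most one minimal model, so \cite[Theorem E]{BCHM10} is not invoked.

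No result of \cite{HQZ25,Has26,HH26} is used in the proofs. We do not recover the explicit constants of \cite[Section 3.3]{HQZ25}, nor the auxiliary theorems of that paper on MMP type contractions and Fano type fibration germs.

\subsection{Outline of the article}

Section \ref{sec:prelim} states the results we quote and proves three standard lemmas. Section \ref{sec:rays} contains the count that gives Theorem \ref{main:rays}. Theorems \ref{main:index} and \ref{main:fiber} are deduced in Section \ref{sec:bdd}.

\section{Preliminary}\label{sec:prelim}

Nothing in this section is new. An expert will need only the notation of Sections \ref{ss:notation} and \ref{ss:linear series}.

\subsection{Notation and conventions}\label{ss:notation}

Our terminology is that of \cite{KM98}. Varieties are normal and quasi-projective. The boundary of a \emph{pair} is an effective $\bR$-divisor, while that of a \emph{sub-pair} may have negative coefficients. We write $A_{X,\Delta}(E)$ for the log discrepancy of a divisor $E$ over $X$. For a point $x$ other than the generic point of $X$, the number $\mld(x,X,\Delta)$ is the infimum of $A_{X,\Delta}(E)$ over the divisors $E$ with center $\overline{\{x\}}$.

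Let $X$ be $\bQ$-factorial and projective over $T$. A \emph{model} of $X$ is a variety $Y$, projective over $T$, with a birational map $X\dashrightarrow Y$ over $T$. Two models are regarded as equal if the induced map between them is an isomorphism. A \emph{small modification} is a $\bQ$-factorial model that is isomorphic to $X$ in codimension one. We use the same letter for a divisor on $X$ and for its strict transform on a small modification $Y$. By the negativity lemma, this identifies the real vector spaces $N^1(X/T)$ and $N^1(Y/T)$.

If an $\bR$-divisor is ample over $T$ on two small modifications, then they are equal. Indeed, a nearby $\bQ$-divisor is also ample on both, and both are the Proj of its section algebra.

\subsection{Linear series}\label{ss:linear series}

Fix a locally closed embedding $X\subseteq\bP^N$ and a hyperplane section $H$, and let $n=\dim X$. Let $V_m\subseteq H^0(X,mH)$ be the space of restrictions of forms of degree $m$. Since $n+1$ of the coordinates are algebraically independent on the cone over $X$, we have $\dim V_m\ge m^n/n!$. Much as in \cite[Section 5]{HH26}, put
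\[
\cG=\cG(X):=\left\{\tfrac1m\{s=0\}\ \middle|\ m\ge1,\ 0\ne s\in V_m\right\}.
\]
The members of $\cG$ are effective and $\bQ$-linearly equivalent to $H$. The set $\cG$ is closed under rational convex combinations, and every effective $\bR$-divisor on $X$ is at most $dG$ for some positive integer $d$ and some $G\in\cG$.

\begin{lem}\label{lem:alpha}
If $(X,\Delta)$ is klt, then there is $\varepsilon>0$ such that $(X,\Delta+\varepsilon G)$ is klt for all $G\in\cG$.
\end{lem}

\begin{proof}
Take a log resolution $\pi\colon\tX\to X$ and write $K_{\tX}+\tDelta=\pi^*(K_X+\Delta)$. Choose $\delta\in(0,1]$ such that the coefficients of $\tDelta$ are at most $1-\delta$. As $(\tX,\Supp\tDelta)$ is log canonical, $A_{X,\Delta}(E)\ge\delta A_{\tX}(E)$ for every divisor $E$ over $X$. On a smooth projective compactification of $\tX$ that maps to $\bP^N$, the divisors $\pi^*G$ extend to effective divisors in a single numerical class. Their multiplicities at all points are therefore bounded by some $c>0$, and $\ord_E(G)\le cA_{\tX}(E)$ by \cite[Proposition 9.5.13]{Laz04}. Any $\varepsilon<\delta/c$ works.
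\end{proof}

We quote the semicontinuity of the log canonical threshold in the following form. Here $\bP(W)$ is the space of lines in $W$.

\begin{thm}[{\cite[Proposition 2.1]{Amb16}}]\label{thm:lsc}
Let $(X,\Delta)$ be a klt pair and $W\subseteq H^0(X,\cO_X)$ a finite dimensional subspace. Then $(x,[s])\mapsto\lct_x(X,\Delta;\Div s)$ is lower semicontinuous on $X\times\bP(W)$ in the Zariski topology.
\end{thm}

\subsection{Minimal Model Program}

Let $(Y,\Theta)$ be a $\bQ$-factorial klt pair, projective over $T$. We use the following facts; see \cite[Chapter 3]{KM98} and \cite[Corollaries 1.4.1 and 3.9.2]{BCHM10}.
\begin{enumerate}
\item[(M1)] The cone $\overline{NE}(Y/T)$ is generated by its $(K_Y+\Theta)$-nonnegative part and its $(K_Y+\Theta)$-negative extremal rays. Each such ray is spanned by a curve and has a contraction $f\colon Y\to Z$. A line bundle of degree zero on the ray is a pullback from $Z$. If $f$ is divisorial or of fiber type, then $Z$ is $\bQ$-factorial and $\rho(Z/T)=\rho(Y/T)-1$.
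\item[(M2)] If $f$ is small, then its flip $Y^+\to Z$ exists and $Y^+$ is $\bQ$-factorial. The pair stays klt after a flip or a divisorial contraction.
\item[(M3)] If $\Theta$ is big and $K_Y+\Theta$ is nef over $T$, then $K_Y+\Theta$ is semiample over $T$.
\end{enumerate}

\subsection{Invariants of a single pair}

Recall from \cite{Li18} that the local volume $\hvol(x,X)$ at a closed point is the infimum of $A_X(v)^n\vol(v)$ over the valuations $v$ centered at $x$ with $A_X(v)<\infty$. Here $\vol(v)=\lim_{\lambda\to\infty} n!\,\lambda^{-n}\dim\bigl(\cO_{X,x}/\{v\ge\lambda\}\bigr)$. For the three parts of the next lemma, compare \cite{Kaw88}, \cite{Amb99} and \cite[Theorem D]{BJ20} respectively.

\begin{lem}\label{lem:single}
Let $(X,\Delta)$ be a $\bQ$-factorial klt pair. Then $\Cl(X)/\Pic(X)$ is finite, $\mld(x,X,\Delta)$ takes finitely many values, all positive, and $\inf_x\hvol(x,X)>0$.
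\end{lem}

\begin{proof}
Let $\pi\colon(\tX,\tDelta)\to(X,\Delta)$ be as in the proof of Lemma \ref{lem:alpha}. Klt singularities are rational, so $R^1\pi_*\cO_{\tX}=0$. By the exponential sequence, a line bundle on $\tX$ with $c_1=0$ is analytically trivial over every Stein open subset of $X$, and hence its pushforward is invertible. Thus the surjection $\Pic(\tX)\to\Cl(X)/\Pic(X)$ factors through a subgroup of $H^2(\tX,\bZ)$. The torsion group $\Cl(X)/\Pic(X)$ is therefore finitely generated, and so finite.

At a point $w\in\tX$ of codimension $c\ge1$, the mld of the log smooth klt sub-pair $(\tX,\tDelta)$ is $c$ minus the sum of the coefficients of the components of $\tDelta$ through $w$. These numbers are positive and form a finite set, and $\mld(x,X,\Delta)$ is their minimum over the points $w$ with $\pi(w)=x$.

Finally, take $\varepsilon$ from Lemma \ref{lem:alpha} for $(X,0)$, and trivialize $\cO_X(H)$ near $x$. If $v$ is centered at $x$, then $v(s)\le mA_X(v)/\varepsilon$ for all nonzero $s\in V_m$. So $V_m$ injects into $\cO_{X,x}/\{v\ge mA_X(v)/\varepsilon+1\}$, and letting $m\to\infty$ gives $A_X(v)^n\vol(v)\ge\varepsilon^n$.
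\end{proof}

\subsection{Log Fano fibrations}

The next lemma is usually derived from the canonical bundle formula (cf.\ \cite{Fuj99}). The splitting method of Kov\'acs \cite{Kov00} gives it from vanishing alone.

\begin{lem}\label{lem:descent}
Let $f\colon Y\to Z$ be a projective morphism with $f_*\cO_Y=\cO_Z$ and $Z$ $\bQ$-factorial. Let $(Y,\Theta)$ be a klt pair with $-(K_Y+\Theta)$ ample over $Z$. If $\Phi\ge0$ is an $\bR$-divisor on $Z$ and $f^*\Phi\le\Theta$, then $(Z,\Phi)$ is klt.
\end{lem}

\begin{proof}
Let $\nu\colon\tZ\to Z$ be any resolution and $M=\lfloor\nu^*(K_Z+\Phi)\rfloor$. We have to show that $M\le K_{\tZ}$. Take a sufficiently high log resolution $\pi\colon\tY\to Y$ with a morphism $h\colon\tY\to\tZ$ over $Z$. Set $g=f\circ\pi$ and
\[
M'=\lceil K_{\tY}-\pi^*(K_Y+\Theta)+g^*(K_Z+\Phi)\rceil.
\]
Since $(Y,\Theta)$ is klt, $M'\ge h^*M$. By Kawamata--Viehweg vanishing, $R^ig_*\cO_{\tY}(M')=0$ for $i>0$. Since $f^*\Phi\le\Theta$, we have $\pi_*M'\le\lceil f^*K_Z\rceil$, so the projection formula over the smooth locus of $Z$ gives $g_*\cO_{\tY}(M')\subseteq\cO_Z(K_Z)$. We obtain morphisms
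\[
R\nu_*\cO_{\tZ}(M)\to Rg_*\cO_{\tY}(M')\simeq g_*\cO_{\tY}(M')\to\cO_Z(K_Z)\to\omega_Z^\bullet[-\dim Z].
\]
By duality for $\nu$, the composite corresponds to a map $\cO_{\tZ}(M)\to\cO_{\tZ}(K_{\tZ})$. This map is the identity at the generic point, so $M\le K_{\tZ}$.
\end{proof}

\section{Boundedness of extremal rays}\label{sec:rays}

In this section we prove a relative and explicit form of Theorem \ref{main:rays}. Let $X$ be a $\bQ$-factorial variety of dimension $n$, projective over $T$, with $H$ and $\cG$ as in Section \ref{ss:linear series}. Fix prime divisors $F_1,\dots,F_\rho$ that form a basis of $N^1(X/T)$. Fix also a positive integer $d$ and $G_0\in\cG$ with
\[
F_1+\dots+F_\rho\le dG_0.
\]
If a ray of $\overline{NE}(Y/T)$ on a small modification $Y$ is spanned by a curve, intersecting with that curve is a nonzero linear form on $N^1(X/T)$. The \emph{primitive class} of the ray is the positive multiple $\gamma$ of this form for which $\gamma(F_1),\dots,\gamma(F_\rho)$ are integers with greatest common divisor $1$.

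\begin{thm}\label{thm:rays}
Let $Y$ be a small modification of $X$, let $B\ge0$ be an $\bR$-divisor, and let $\varepsilon>0$ be rational. Assume that
\begin{equation}\label{eq:klt}
(Y,B+\varepsilon G)\text{ is klt for all }G\in\cG.
\end{equation}
Then the primitive class $\gamma$ of any $(K_Y+B+\varepsilon H)$-negative extremal ray of $\overline{NE}(Y/T)$ satisfies
\[
|\gamma(F_i)|\le(n+1)^n\left(\frac{d+1}{\varepsilon}\right)^{n+1}\qquad(1\le i\le\rho).
\]
In particular, $\gamma$ lies in a finite set that does not depend on $Y$ or $B$.
\end{thm}

\subsection{Relative Cox ring construction}\label{ss:cox}

Let $f\colon Y\to Z$ be a contraction as in (M1), with $\dim Y=n$, and let $L$ be an $f$-ample Weil divisor. Choose a closed point $z\in Z$ whose fiber has positive dimension. In this subsection we replace $Z$ by an affine neighborhood of $z$, and $Y$ by its preimage. Define
\[
R=\bigoplus_{k\in\bZ}R_k=\bigoplus_{k\in\bZ}H^0(Y,kL)\,t^k\subseteq\bC(Y)[t,t^{-1}],\qquad C=\Spec R.
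\]
The \emph{zero divisor} of a nonzero element $s=\phi t^k\in R_k$ is the effective divisor $\Div\phi+kL$ on $Y$.

Both $R_{\ge0}$ and $R_{\le0}$ are finitely generated, which may be checked on Veronese subrings. For $R_{\ge0}$ this holds because $L$ is ample. If $f$ is of fiber type, then $R_{\le0}=R_0$. If $f$ is divisorial, then $-L$ is $\bQ$-linearly equivalent over $Z$ to an effective exceptional divisor, so a Veronese subring of $R_{\le0}$ is the symmetric algebra of a line bundle on $Z$. If $f$ is small, finite generation of $R_{\le0}$ is the existence of the flip. Hence $C$ is of finite type.

We compare $C$ with the orbifold line bundle
\[
\pi\colon P=\Spec_Y\bigoplus_{k\ge0}\cO_Y(kL)\,t^k\to Y,
\]
whose zero section we call $E$ (cf.\ \cite[Section 4.2]{HQZ25}). Locally on $Y$, let $\tY\to Y$ be the index one cover of $L$. Then $P$ is the quotient of $\tY\times\bA^1$ by a cyclic group acting freely in codimension one; in particular $P$ is normal. Computing over the smooth locus of $Y$, where $P$ is a line bundle, we find
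\begin{equation}\label{eq:P}
K_P+E\sim\pi^*K_Y,\qquad\Div t=\pi^*L+E.
\end{equation}
Because $L$ is ample, $P\to\Spec R_{\ge0}$ is proper and $P\setminus E$ is quasi-affine. The ring of regular functions on $P\setminus E$ is $R$. Therefore $C$ is normal of dimension $n+1$, and it contains $P\setminus E$ as an open subset whose complement has codimension at least two.

For a $\bQ$-divisor $\Theta$ on $Y$, let $\Theta_C$ be the closure in $C$ of $\pi^*\Theta|_{P\setminus E}$. It is invariant under the $\bG_m$-action given by the grading. By \eqref{eq:P}, if $s\in R_k$ has zero divisor $\Theta$, then $\Div s=\Theta_C$ on $C$.

\begin{lem}\label{lem:cox}
\leavevmode
\begin{enumerate}
\item The $\bG_m$-action on $C$ has a fixed point.
\item If $(Y,\Theta)$ is klt and $K_Y+\Theta\sim_\bQ-\mu L$ for a rational number $\mu>0$, then $(C,\Theta_C)$ is klt.
\end{enumerate}
\end{lem}

\begin{proof}
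(1) Let $k>0$. The zero divisor of an element of $R_{-k}$ is negative on the curves in $f^{-1}(z)$, so it contains them. Hence $R_kR_{-k}\subseteq\fm_z\subseteq R_0$, and $\fm_z\oplus\bigoplus_{k\ne0}R_k$ is a homogeneous maximal ideal.

(2) Put $\Theta_P=\pi^*\Theta+(1-\mu)E$. On $\tY\times\bA^1$, the sub-pair $(P,\Theta_P)$ becomes the product of a klt pair with $(\bA^1,(1-\mu)\{0\})$. So it is klt by \cite[Proposition 5.20]{KM98}. By \eqref{eq:P},
\[
K_P+\Theta_P\sim_\bQ-\mu(\pi^*L+E)\sim_\bQ0.
\]
Write $K_P+\Theta_P=a\Div\psi$, with $a\in\bQ$ and $\psi$ a rational function. Restricting to $P\setminus E$ shows that $K_C+\Theta_C=a\Div\psi$ on $C$ as well. Thus $K_C+\Theta_C$ is $\bQ$-Cartier, and a divisorial valuation with centers on both $C$ and $P$ has the same log discrepancy for $(C,\Theta_C)$ as for $(P,\Theta_P)$. A valuation with a center on $C$ is nonnegative on $R_{\ge0}$, so by properness it has a center on $P$. Hence all log discrepancies of $(C,\Theta_C)$ are positive.
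\end{proof}

\subsection{Dimension estimate}

A fixed point limits the size of a graded space of mildly singular functions.

\begin{lem}\label{lem:count}
Let $(C,\Lambda)$ be an affine klt pair of dimension $n+1$ with a $\bG_m$-action that preserves $\Lambda$ and has a fixed point. Let $W\subseteq H^0(C,\cO_C)$ be a finite dimensional graded subspace and $k$ a positive integer. If $(C,\Lambda+\frac{n+1}{k}\Div s)$ is klt for every nonzero homogeneous $s\in W$, then
\[
\dim W\le\binom{k+n}{n+1}.
\]
\end{lem}

\begin{proof}
By Theorem \ref{thm:lsc}, the set
\[
\Sigma=\left\{(p,[s])\in C\times\bP(W)\ \middle|\ \lct_p(C,\Lambda;\Div s)\le\tfrac{n+1}{k}\right\}
\]
is closed. Suppose that the inequality fails. At a smooth point $p$ we have $\dim\cO_{C,p}/\fm_p^k=\binom{k+n}{n+1}$, so some nonzero $s\in W$ lies in $\fm_p^k$. Blowing up $p$ shows that $(p,[s])\in\Sigma$. The image of $\Sigma$ in $C$ is thus dense as well as closed, so it contains a fixed point $o$. The fiber $\Sigma_o\subseteq\bP(W)$ is nonempty, closed and $\bG_m$-invariant. Along with any $[s]$ it contains $\lim_{\tau\to0}\tau\cdot[s]$, which is the class of a homogeneous component of $s$. This contradicts the hypothesis.
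\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rays}]
After decreasing its coefficients slightly, we may assume that $B$ is a $\bQ$-divisor. Fix $F=F_i$, put $g=\gamma(F)$, and assume $g\ne0$. Since $\gamma$ is primitive, there is a Weil divisor $L$ with $\gamma(L)=1$. Apply Section \ref{ss:cox} to $L$ and the contraction $f\colon Y\to Z$ of the ray. By (M1), we can choose the affine neighborhood of $z$ so small that over it
\[
K_Y+B+\varepsilon H\sim_\bQ-\mu L,\qquad rF\sim rgL,\qquad rH\sim hL
\]
for a rational number $\mu>0$ and integers $r>0$ and $h$.

By \eqref{eq:klt}, the first relation and Lemma \ref{lem:cox}, the pair $(C,B_C+\varepsilon G_C)$ is klt for every $G\in\cG$. The third relation makes $G_C$ a $\bQ$-Cartier divisor, so $(C,B_C)$ is klt too. The second relation gives an element $\sigma\in R_{rg}$ with zero divisor $rF$. For $m$ divisible by $r$, the third relation embeds $V_m$ in $R_{mh/r}$ without changing zero divisors.

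As $L$ is ample, $R_k\ne0$ for all $k\gg0$. So we can choose nonzero homogeneous elements $u_1,\dots,u_{r|g|}\in R$ whose degrees are distinct modulo $rg$. Set
\[
W_m=\bigoplus_{a=1}^{r|g|}\ \bigoplus_{b=0}^{m/r-1}u_a\,\sigma^b\,V_m\subseteq R.
\]
The $|g|m$ summands lie in distinct graded pieces of $R$. Hence $\dim W_m\ge|g|m^{n+1}/n!$, and every nonzero homogeneous $w\in W_m$ has the form $u_a\sigma^bs$ with $s\in V_m$.

Choose a positive integer $e$ and $G_1\in\cG$, independent of $m$, such that the zero divisor of each $u_a$ is at most $eG_1$. Then the zero divisor of $w$ is at most
\[
eG_1+mdG_0+\{s=0\}=\bigl(e+(d+1)m\bigr)G
\]
for some $G\in\cG$. With $k=\lceil(n+1)(e+(d+1)m)/\varepsilon\rceil$, this gives $\frac{n+1}{k}\Div w\le\varepsilon G_C$. Therefore Lemma \ref{lem:count} applies to $(C,B_C)$ and $W_m$, and
\[
\frac{|g|\,m^{n+1}}{n!}\le\binom{k+n}{n+1}=\left(\frac{(n+1)(d+1)}{\varepsilon}\right)^{n+1}\frac{m^{n+1}}{(n+1)!}+O(m^n).
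\]
Letting $m\to\infty$ proves the theorem.
\end{proof}

\begin{rem}
We have no control over $r$, but it cancels from the number of summands of $W_m$. This is why no bound on Cartier indices is needed. The negative degrees of $R$ also matter. When $f$ is birational, $E$ survives as a divisor on the usual cone $\Spec R_{\ge0}$, where its coefficient $1-\mu$ may be negative, and Theorem \ref{thm:lsc} would not apply.
\end{rem}

\section{Boundedness of invariants and fibers}\label{sec:bdd}

We now prove the following statement. Theorems \ref{main:index} and \ref{main:fiber} follow by taking $T$ to be a point.

\begin{thm}\label{thm:relative}
Let $(X,\Delta)$ be a $\bQ$-factorial klt pair, projective over $T$, with $K_X+\Delta$ or $\Delta$ big over $T$. Then steps of $(K_X+\Delta)$-MMPs over $T$ reach only finitely many models $(Y,\Delta_Y)$, and each has finitely many $(K_Y+\Delta_Y)$-negative extremal rays over $T$. Moreover, there are an integer $r>0$, a finite set $S\subseteq\bR_{>0}$, a number $\delta>0$ and a projective morphism $\cW\to\cB$ of finite type schemes such that, for all these models:
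\begin{enumerate}
\item $rL$ is Cartier for every Weil divisor $L$ on $Y$;
\item all the numbers $\mld(y,Y,\Delta_Y)$ lie in $S$;
\item $\hvol(y,Y)\ge\delta$ for every closed point $y\in Y$;
\item every fiber of a $(K_Y+\Delta_Y)$-negative extremal contraction $Y\to Z$ over $T$, or of its flip $Y^+\to Z$, is a fiber of $\cW\to\cB$.
\end{enumerate}
\end{thm}

\subsection{Strategy}

Keep $H$ and $\cG$ as in Section \ref{ss:linear series}. Call a set $\cM$ of small modifications of $X$ \emph{uniformly klt} if there is $\varepsilon>0$ such that $(Y,\varepsilon G)$ is klt for all $Y\in\cM$ and all $G\in\cG$. This condition does not mention an MMP, which allows it to pass to the base of a contraction. We reduce Theorem \ref{thm:relative} to the following form of Hashizume's finiteness theorem \cite[Theorem 1.3]{Has26}.

\begin{thm}\label{thm:finite}
Let $X$ be $\bQ$-factorial and projective over $T$. Every uniformly klt set of small modifications of $X$ is finite.
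\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:relative} assuming Theorem \ref{thm:finite}]
One of $\Delta$ and $K_X+\Delta$ is $\bR$-linearly equivalent over $T$ to $aH+\Xi$, with $a>0$ rational and $\Xi\ge0$. By Lemma \ref{lem:alpha}, for a small rational $\eta>0$ the pair $(X,\Delta+\eta\Xi+\eta aG)$ is klt for all $G\in\cG$. Put $\varepsilon=\eta a$. Put $B=(1-\eta)\Delta+\eta\Xi$ in the first case and $B=\Delta+\eta\Xi$ in the second. For every $G\in\cG$, the pair $(X,B+\varepsilon G)$ is klt, and $K_X+B+\varepsilon G$ is $\bR$-linearly equivalent over $T$ to a positive multiple of $K_X+\Delta$.

By (M2), every model $Y$ reached from $X$ by flips alone satisfies \eqref{eq:klt}. There are finitely many such $Y$ by Theorem \ref{thm:finite}, and each has finitely many negative extremal rays by Theorem \ref{thm:rays}. So there are finitely many possibilities for the first divisorial contraction of an MMP. Its target satisfies the hypotheses of the theorem and has smaller Picard number over $T$. The first assertion follows by induction on $\rho(X/T)$.

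Lemma \ref{lem:single}, applied to each of the finitely many models, gives (1), (2) and (3). For (4), let $\cW\to\cB$ be the disjoint union of the finitely many morphisms $Y\to Z$ and $Y^+\to Z$.
\end{proof}

\subsection{Finiteness of models}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Curves, rays, nefness and ampleness are taken over $T$ unless we say otherwise. We use induction on $\rho=\rho(X/T)$. If $\rho=0$, the zero divisor is ample on every small modification, so there is only one.

Let $\cM$ be the given set. Choose a rational $\varepsilon>0$ such that $(Y,2\varepsilon G)$ is klt for all $Y\in\cM$ and $G\in\cG$. With $F_i$ and $G_0$ as in Section \ref{sec:rays}, choose
\[
B=b_1F_1+\dots+b_\rho F_\rho\le\varepsilon G_0,
\]
where the $b_i$ are positive and $1,b_1,\dots,b_\rho$ are linearly independent over $\bQ$. Since $\frac12(G_0+G)\in\cG$, every member of $\cM$ satisfies \eqref{eq:klt}. Enlarge $\cM$ to the set of all small modifications that satisfy \eqref{eq:klt}, and put
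\[
D=K_X+B+\varepsilon H.
\]
A $D$-flip is a $(K_X+B+\varepsilon G)$-flip for every $G\in\cG$, so $\cM$ is closed under $D$-flips. By Theorem \ref{thm:rays}, the primitive classes of the $D$-negative extremal rays of all members of $\cM$ form a finite set $\Gamma$.

Suppose that $Y\to Z\leftarrow Y^+$ is a $D$-flip of class $\gamma\in\Gamma$. By (M1), $\ker\gamma$ consists of the classes pulled back from $Z$, and $D$ is ample over $Z$ on $Y^+$. Consequently,
\begin{equation}\label{eq:flip}
Y^+\to Z\text{ contracts exactly the curves whose class lies in }\bR_{<0}\cdot\gamma.
\end{equation}

Call $Y\in\cM$ \emph{final} if $D$ is nef on $Y$, or if $Y$ has a $D$-negative extremal contraction that is divisorial or of fiber type. The theorem follows from the three steps below.

\medskip
\noindent\emph{Step 1. Every $Y\in\cM$ reaches a final model after at most $|\Gamma|$ $D$-flips.}

The linear forms $\gamma/\gamma(D)$, for $\gamma\in\Gamma$, are distinct. So we can choose an ample divisor $A$ on $Y$ for which the numbers $\lambda(\gamma)=-\gamma(A)/\gamma(D)$ are distinct. Note that $\gamma(A+\lambda D)\ge0$ if and only if $\lambda\le\lambda(\gamma)$.

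We run the MMP with scaling, starting from $Y_0=Y$ and $\lambda_0=0$. Suppose that $A+\lambda_jD$ is nef on $Y_j$ and that $Y_j$ is not final. Among the primitive classes of its $D$-negative extremal rays, let $\gamma_{j+1}$ minimize $\lambda$, and put $\lambda_{j+1}=\lambda(\gamma_{j+1})\ge\lambda_j$. By (M1), $A+\lambda_{j+1}D$ is nef on $Y_j$ and is pulled back from the base of the contraction of this ray. It is therefore nef on the flip $Y_{j+1}$. By \eqref{eq:flip}, $-\gamma_{j+1}$ is positive on the ample cone of $Y_{j+1}$, so $\gamma_{j+1}$ is not the next class chosen. Thus $\lambda_1<\lambda_2<\cdots$, and no element of $\Gamma$ is used twice.

\medskip
\noindent\emph{Step 2. Every $Y^+\in\cM$ is a $D$-flip of at most $|\Gamma|$ members of $\cM$.}

By \eqref{eq:flip}, the model $Y^+$ and the class $\gamma$ determine $Y^+\to Z$. In turn $Z$ determines $Y$, because $-D$ is ample over $Z$ on $Y$ (Section \ref{ss:notation}).

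\medskip
\noindent\emph{Step 3. There are finitely many final models.}

By the choice of the $b_i$, the divisor $D$ has nonzero degree on every curve of every $Y\in\cM$. If $D$ is nef on $Y$, then it is semiample by (M3), and hence ample. This happens for at most one $Y$.

Now fix $\gamma\in\Gamma$, and consider all extremal contractions $f\colon Y\to Z$ of class $\gamma$, with $Y\in\cM$, that are divisorial or of fiber type. As in Step 2, the rational map $X\dashrightarrow Z$ determines $Y$, so it suffices to show that finitely many bases occur. Fix one such contraction $f'\colon Y'\to Z'$. We claim that each $Z$ is a small modification of $Z'$, compatibly with the maps from $X$, and that
\begin{equation}\label{eq:pullback}
f^*\Phi=f'^*\Phi\quad\text{for every $\bQ$-divisor $\Phi$ on $Z'$.}
\end{equation}

If $f$ is divisorial, its exceptional divisor is the only prime divisor on which $\gamma$ is negative. If $f$ is of fiber type, there is no such prime divisor. So $f$ and $f'$ have the same type. In the divisorial case they contract the same divisor $E$, and so $Z'\dashrightarrow Z$ is an isomorphism in codimension one. The difference $f^*\Phi-f'^*\Phi$ is a multiple of $E$ lying in $\ker\gamma$, hence zero.

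In the fiber type case, a prime divisor $E$ on $Y$ that does not dominate $Z$ has $\gamma(E)=0$. Conversely, if $\gamma(E)=0$, then by (M1) a multiple of $E$ is the pullback of an effective divisor, so $f(E)$ is a prime divisor. Every prime divisor of $Z$ arises in this way. It follows that $\bC(Z)^*$ consists of the functions in $\bC(X)^*$ all of whose zeros and poles are prime divisors in $\ker\gamma$. It also follows that the local rings of $Z$ in codimension one are the rings $\cO_{X,E}\cap\bC(Z)$ with $\gamma(E)=0$. These descriptions involve only $\gamma$, so $Z$ and $Z'$ are isomorphic in codimension one. Along such an $E$, both sides of \eqref{eq:pullback} are computed from a local equation of $\Phi$ in $\cO_{X,E}\cap\bC(Z)$. This proves the claim.

Choose an embedding $Z'\subseteq\bP^{N'}$. The rational map $X\dashrightarrow\bP^{N'}$ is given by forms of some degree $e\ge1$. Given $\Phi\in\cG(Z')$, substitute these forms into the equation of $\Phi$. We get $G\in\cG(X)$ such that $eG$ is the sum of $f'^*\Phi$ and the fixed divisor of the forms. By \eqref{eq:pullback},
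\[
f^*\left(\tfrac{\varepsilon}{e}\Phi\right)\le B+\varepsilon G.
\]
Lemma \ref{lem:descent} shows that $(Z,\frac{\varepsilon}{e}\Phi)$ is klt. Hence the bases $Z$ form a uniformly klt set of small modifications of $Z'$. Since $\rho(Z'/T)=\rho-1$, this set is finite by induction.
\end{proof}

\end{document}
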